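\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Conjugacies of circle homeomorphisms with several break points]
{Singular and absolutely continuous conjugacies of circle homeomorphisms with several break points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ and $g$ be class $P$-homeomorphisms of the circle with piecewise absolutely continuous derivatives and a common irrational rotation number of bounded type. The main theorem of Adouani and Marzougui (arXiv:1512.03327) states that the conjugacies from $f$ to $g$ are singular unless $f$ and $g$ are break-equivalent. We show that this statement is false: for every irrational rotation number, the golden mean included, there are piecewise linear counterexamples with four break points. We then give a short proof of a corrected theorem. Attach to each orbit its defect, the logarithm of the ratio between the products of jumps of $g$ and of $f$ along it. The conjugacy is singular unless the nonzero defects add up to zero and any two of them are separated by a subfamily with zero sum. Conversely, every list of defects with these two properties comes from an absolutely continuous conjugacy. In particular, the original statement does hold when at most three orbits have nonzero defect, and for almost every position of those orbits, whatever their number.
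\end{abstract}

\maketitle

\section{\bf Introduction}

We write $S^1=\mathbb R/\mathbb Z$ for the circle, $m$ for Lebesgue measure and $R_\alpha$ for the rotation by $\alpha$. All homeomorphisms preserve orientation, and one letter stands for a map and for its lift. By the work of Poincar\'e and Denjoy, a $C^2$-diffeomorphism with irrational rotation number $\alpha$ is conjugate to $R_\alpha$. The same is true of the maps with break points defined below, but the conjugacy $h$ between two such maps is often \emph{singular}, meaning that $Dh=0$ almost everywhere. We ask which jumps force this when $\alpha$ is of \emph{bounded type}, that is, has bounded partial quotients.

\medskip
\noindent\textbf{Class $P$-homeomorphisms}

\begin{defn}[Herman \cite{H}]
A homeomorphism $f$ of $S^1$ is of \emph{class $P$} if it is differentiable off a finite set $C(f)$ of \emph{break points}, has one-sided derivatives $Df_\pm$ at these points, its derivatives are bounded away from $0$ and $\infty$, and $\log Df$ has bounded variation. It satisfies the \emph{Katznelson--Ornstein condition} (KO) if moreover $Df$ is absolutely continuous on each component of $S^1\setminus C(f)$.
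\end{defn}

Piecewise linear (PL) homeomorphisms are examples. The \emph{jump} of $f$ at $c$ is $\sigma_f(c)=Df_-(c)/Df_+(c)$. For an $f$-orbit $O$ we put $\pi_O(f)=\prod_{c\in O}\sigma_f(c)$.

\begin{defn}
Let $h\circ f=g\circ h$. The \emph{defect} of an $f$-orbit $O$ is
\[
\log\pi_{h(O)}(g)-\log\pi_O(f).
\]
The \emph{defect vector} of $h$ is the finite list $a=(a_1,\dots,a_r)$ of the nonzero defects, in any order. The maps $f$ and $g$ are \emph{break-equivalent} if $r=0$ for some conjugacy $h$.
\end{defn}

This is a rewording of the definition of break-equivalence in \cite{AM}. The earlier work closest to ours is the following.

\smallskip
\textbullet\ If the \emph{total} products of jumps of $f$ and $g$ differ, then $h$ is singular for every irrational rotation number. This is due to Adouani \cite{A} and to Dzhalilov, Mayer and Safarov \cite{DMS}.

\smallskip
\textbullet\ For \emph{two} break points, equal total products, different jumps and bounded type, singularity was proved by Akhadkulov, Dzhalilov and Noorani \cite{ADN}.

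\smallskip
\textbullet\ Teplinsky \cite{T} found a PL map with \emph{four} break points on distinct orbits and an absolutely continuous invariant measure. Its rotation number is not of bounded type. Conze and Marco \cite{CM} had obtained step coboundaries with four discontinuities, also for unbounded type.

\smallskip
\textbullet\ Aliev and Dzhalilov \cite{AD}, building on Guenais and Parreau \cite{GP}, decide the absolute continuity of the invariant measure of a PL map when no nonempty proper subfamily of its jumps has product $1$. They also give a partial criterion and examples outside this case. For bounded type they quote the singularity theorem of \cite{AM14} as valid.

\smallskip
\textbullet\ For \emph{several} break points, the main theorem of Adouani and Marzougui \cite{AM} reads as follows.

\medskip
\noindent\textbf{Statement (N).} \emph{If two class $P$-homeomorphisms satisfy} (KO)\emph{, share an irrational rotation number of bounded type and are not break-equivalent, then every conjugacy between them is singular.}

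\medskip
Our aim was a simpler proof of (N). \emph{No proof is possible, because} (N) \emph{is false}; see Corollary \ref{c:false}. We determine instead exactly for which defect vectors it is true.

\begin{defn}
Let $a=(a_1,\dots,a_r)$ be a list of $r\ge1$ nonzero real numbers. A set $E\subset\{1,\dots,r\}$ is a \emph{zero-sum set} if $\sum_{l\in E}a_l=0$. We call $a$ \emph{balanced} if
\begin{itemize}
\item[(Z1)] $a_1+\dots+a_r=0$, and
\item[(Z2)] for all $i\ne j$, some zero-sum set contains $i$ and not $j$.
\end{itemize}
\end{defn}

For $t\neq0$ the vector $(t,-t,t,-t)$ is balanced, as the sets $\{1,2\}$, $\{3,4\}$, $\{1,4\}$, $\{2,3\}$ show.

\medskip
\noindent\textbf{Main Theorem.} \emph{Let $\alpha$ be irrational and let $a$ be a list of $r\geq1$ nonzero real numbers.}
\begin{itemize}
\item[(A)] \emph{Suppose that $\alpha$ is of bounded type and $a$ is not balanced. If $f$ and $g$ are class $P$-homeomorphisms satisfying} (KO) \emph{with rotation number $\alpha$, then every conjugacy from $f$ to $g$ with defect vector $a$ is singular.}
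\item[(B)] \emph{Suppose that $a$ is balanced. Then there is a homeomorphism $H$, absolutely continuous together with its inverse, such that $H\circ R_\alpha\circ H^{-1}$ is PL and has exactly $r$ break points, on pairwise distinct orbits, with jumps $e^{a_1},\dots,e^{a_r}$. Thus $H$ is a nonsingular conjugacy with defect vector $a$.}
\end{itemize}

\medskip
Part (B) supplies the counterexample.

\begin{cor}\label{c:false}
For every irrational $\alpha$ there are PL maps $f$ and $g$ with rotation number $\alpha$ and with the following properties.
\begin{itemize}
\item[(i)] Each has four break points, on distinct orbits. The jumps are $2,\frac12,2,\frac12$ for $f$ and $3,\frac13,3,\frac13$ for $g$. In particular $f$ and $g$ are not break-equivalent.
\item[(ii)] Their invariant measures are equivalent to $m$, and every conjugacy between them is absolutely continuous.
\end{itemize}
\end{cor}

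The map $f$ also contradicts the assertion that, for bounded type, one orbit with $\pi_O(f)\ne1$ makes the invariant measure singular. That assertion appears in Corollaries 1.8(i) and 1.9 of \cite{AM}, where it is attributed to \cite{AM14}.

The next three corollaries describe cases in which (N) survives. In all of them, $f$ and $g$ are class $P$-homeomorphisms satisfying (KO), with the same rotation number $\alpha$ of bounded type, and $h$ conjugates $f$ to $g$.

\begin{cor}\label{c:cases}
If $f$ and $g$ are not break-equivalent, then $h$ is singular in each of these cases:
\begin{itemize}
\item[(i)] no nonempty proper subfamily of the nonzero defects has zero sum;
\item[(ii)] $r\le3$;
\item[(iii)] $r=4$ and the defect vector is not a permutation of any $(t,-t,t,-t)$.
\end{itemize}
\end{cor}

In particular we recover the theorem of \cite{ADN}, without its $L^p$ hypothesis.

\begin{cor}\label{c:two}
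Suppose that $f$ and $g$ each have two break points, on distinct orbits, and that some jump of $f$ is not a jump of $g$. Then $h$ is singular.
\end{cor}

\begin{cor}\label{c:ae}
For each $r\geq1$ there is a Lebesgue null set $\mathcal N\subset(S^1)^r$, depending only on $\alpha$ and $r$, with the following property. Let $F$ conjugate $R_\alpha$ to $f$, and let $F(\beta_1),\dots,F(\beta_r)$ represent the orbits with nonzero defect. If $(\beta_1,\dots,\beta_r)\notin\mathcal N$, then $h$ is singular.
\end{cor}

\noindent\textbf{Remark 1.} The argument of \cite{AM} breaks down at the end of its Section 6. Assuming that $h$ is not singular, the authors arrive at the relations (Z2). They then conclude that all defects vanish, by asserting that the $0$--$1$ matrix of these relations has full column rank. The vector $(1,-1,1,-1)$ shows that such a matrix can have a kernel.

\medskip
\noindent\textbf{Remark 2.} The necessity of (Z2) should therefore be credited to \cite{AM}, and that of (Z1) to \cite{A,DMS}. Comparing the distortions of $f^{q_n}$ and $g^{q_n}$ near a point where $Dh>0$ is also the method of \cite{AM} and its predecessors. Grouping the discontinuities of a Birkhoff sum into clusters is familiar from the theory of step cocycles; see for example \cite{CP}.

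What we add in part (A) is a short proof. One limiting identity, Proposition \ref{p:key}, gives (Z1) and (Z2) together. It replaces the preliminary changes of coordinates, the primary and secondary cells, and the case analysis on dynamical partitions of \cite{AM}. No result of that paper is used.

In part (B), approximating a step function by coboundaries whose discontinuities lie on one orbit is a known device (compare \cite{GP,AD}). The observation we need is that no large partial quotient is required if only one zero-sum set is moved at a time. We know of no earlier counterexample of bounded type. Section 5 and the proof of (B) can be read independently of Sections 2--4.

\section{\bf Notations and preliminary results}

In Sections 2--4, the maps $f$ and $g$ are class $P$-homeomorphisms satisfying (KO), their rotation number $\alpha$ is of bounded type, and $h\circ f=g\circ h$.

\medskip
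\noindent\textbf{2.1. Continued fractions.} Let $\|x\|$ be the distance from $x$ to $\mathbb Z$. Let $p_n/q_n$ be the convergents of $\alpha$, with $q_0=1$, and put $\theta_n=q_n\alpha-p_n$. Since $\alpha$ is of bounded type, there are constants $A>1$ and $0<\kappa<1$ such that
\begin{equation}\label{e:arith}
q_{n+1}\le Aq_n,\qquad \|k\alpha\|\ge\frac{\kappa}{|k|}\quad(k\in\mathbb Z\setminus\{0\}),\qquad
\frac{\kappa}{q_n}\le|\theta_n|\le\frac1{q_n}.
\end{equation}

\medskip
\noindent\textbf{2.2. Comparison of lengths.} We quote one result from dynamics.

\medskip
\noindent\emph{Denjoy's theorem and inequality for the class $P$} \cite[Chapter VI]{H}. A class $P$-homeomorphism $f$ with irrational rotation number $\alpha$ is conjugate to $R_\alpha$. If the total variation of $\log Df$ is at most $V$, then $e^{-V}\le Df^{q_n}\le e^V$ off a finite set.

\medskip
Fix a $V$ that works for both $f$ and $g$. Choose a homeomorphism $F$ with $F\circ R_\alpha=f\circ F$; the value $F(0)$ may be prescribed freely. Put $G=h\circ F$, so that $G\circ R_\alpha=g\circ G$. For an interval $I\subset\mathbb R$, let $|I|_f$ and $|I|_g$ be the lengths of $F(I)$ and $G(I)$. Denjoy's inequality gives
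\begin{equation}\label{e:denjoy}
|I\pm\theta_n|_f\le e^V|I|_f ,
\end{equation}
and likewise for $g$. The first assertion below is the well-known bounded geometry of maps of bounded type.

\begin{lem}\label{l:geom}
There are constants $K\geq 1$ and $0<\lambda<1$ with the following properties.
\begin{itemize}
\item[(i)] If $I$ and $I'$ are adjacent intervals of the same length $t\le1$, then $|I'|_f\le K|I|_f$. Consequently $|I|_f\le\lambda|3I|_f$, where $3I$ is the concentric interval of length $3t$. The same holds for $g$.
\item[(ii)] Suppose that $h$ has a finite derivative at $x_0=F(0)$. Let $J$ be a compact interval of positive length, $(t_n)$ a bounded sequence, and $I_n=(J+t_n)/q_n$. Then $|I_n|_g/|I_n|_f\to Dh(x_0)$.
\end{itemize}
\end{lem}

\begin{proof}
(i) Take the least $n\ge1$ with $q_n\ge1/t$. Then $q_n\le A/t$, so $\kappa t/A\le|\theta_n|\le t$. Hence $I'$ is covered by translates $I+j\theta_n$ with $1\le|j|\le M:=\lceil A/\kappa\rceil$, all the $j$ having the same sign. By \eqref{e:denjoy} we may take $K=Me^{MV}$, and then $\lambda=K/(K+2)$.

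(ii) A chain of boundedly many adjacent intervals of equal length leads from $I_n$ to $0$. By (i), there is a constant $C$ such that $|F(x)-F(0)|\le C|I_n|_f$ for all large $n$ and all $x\in I_n$. Now write
\[
G(x)-G(0)=Dh(x_0)\big(F(x)-F(0)\big)+o\big(|F(x)-F(0)|\big)
\]
at the two endpoints of $I_n$, and subtract.
\end{proof}

\section{\bf Rescaled orbits}

For $\beta\in S^1$, we magnify by $q_n$ the first $q_n$ points of its backward orbit:
\[
Y_n(\beta)=\{\,q_n(\beta-k\alpha+p):\ 0\le k<q_n,\ p\in\mathbb Z\,\}\subset\mathbb R .
\]

\begin{lem}\label{l:limit}
Given $\beta_1,\dots,\beta_s$, every infinite set of indices $n$ contains a subsequence along which each $Y_n(\beta_l)$ converges, point by point, to a closed discrete set $Y_l$ with
\[
\#\big(Y_l\cap[0,L]\big)=L+O(1)\qquad(L\to\infty).
\]
\end{lem}

\begin{proof}
By \eqref{e:arith}, different pairs $(k,p)$ give points at distance at least $\kappa$. Moreover
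\[
q_n(\beta-k\alpha+p)=q_n\beta+(q_np-kp_n)-k\theta_n .
\]
Here $|k\theta_n|<1$, and $q_np-kp_n$ takes each integer value exactly once. So $Y_n(\beta_l)$ can be listed as $(y_{n,l,j})_{j\in\mathbb Z}$ with $|y_{n,l,j}-j|\le2$. By diagonal extraction we may assume that $y_{n,l,j}$ converges for all $l$ and $j$; this is the meaning of convergence in the statement. For fixed $l$, the limits are still $\kappa$-separated, and the $j$-th one is within $2$ of $j$.
\end{proof}

Put $d_n(\beta)=q_n\min_{|k|<q_n}\|\beta-k\alpha\|$. Then
\begin{equation}\label{e:dist}
\operatorname{dist}\big(Y_n(\beta),Y_n(\beta')\big)\ge d_n(\beta-\beta').
\end{equation}
The next lemma is a variant of the classical fact that, for bounded type, $\|q_n\beta\|\to0$ only if $\beta\in\mathbb Z\alpha+\mathbb Z$ (see \cite{KL}). It plays the role of Proposition 3.2 of \cite{AM}.

\begin{lem}\label{l:sep}
If $d_n(\beta)\to0$, then $\beta\in\mathbb Z\alpha+\mathbb Z$.
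\end{lem}

\begin{proof}
Let $k_n$ realize the minimum. Then $|k_{n+1}-k_n|\le2Aq_n$ and $\|(k_{n+1}-k_n)\alpha\|=o(1/q_n)$. By \eqref{e:arith}, $k_n$ is eventually equal to a constant $k$. Hence $\|\beta-k\alpha\|=0$.
\end{proof}

\section{\bf Control of distortions}

Let $O_1,\dots,O_s$ be the $f$-orbits that meet $C(f)\cup h^{-1}(C(g))$, and let $a_1,\dots,a_s$ be their defects. We number them so that $a_l\neq0$ exactly when $l\le r$.

Assume in this section that $h$ is not singular. A monotone function has a finite derivative almost everywhere, so there is a point $x_0$ outside the countable set $O_1\cup\dots\cup O_s$ with $0<Dh(x_0)<\infty$. Normalize $F$ by $F(0)=x_0$, and choose any $\beta_l$ with $F(\beta_l)\in O_l$.

\begin{prop}\label{p:key}
Suppose that $Y_n(\beta_l)\to Y_l$ for $1\le l\le s$, along a subsequence as in Lemma \ref{l:limit}. Then
\[
\sum_{l:\ y\in Y_l}a_l=0\qquad\text{for every }y\in\mathbb R .
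\]
\end{prop}

\begin{proof}
Let $E=\{l:y\in Y_l\}$, and let $J$ be the closed interval of length $3^{-N}\kappa$ centred at $y$. We take $N$ so large that $J$ misses $Y_l$ for all $l\notin E$. Split $J$ into its closed outer thirds $J^-$ (on the left) and $J^+$, and its open middle third $J^0$. A subscript $n$ on one of these intervals means division by $q_n$. Consider the towers
\[
T_n=\bigcup_{0\le k<q_n}(J_n+k\alpha),\qquad T_n^0=\bigcup_{0\le k<q_n}(J^0_n+k\alpha)
\]
in $S^1$. Throughout, $n$ is large and belongs to the given subsequence.

\smallskip
\textbf{Step 1: the tower is thin.} The interval $3^NJ_n$ concentric with $J_n$ has length $\kappa/q_n$. By \eqref{e:arith}, its translates by $k\alpha$, $0\le k<q_n$, are pairwise disjoint in $S^1$. So the floors of $T_n$ are disjoint, and $N$ applications of Lemma \ref{l:geom}(i) to each floor give
\begin{equation}\label{e:thin}
m(F(T_n))\le\lambda^N,\qquad m(G(T_n))\le\lambda^N .
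\end{equation}

\smallskip
\textbf{Step 2: the break points in the tower.} By the definition of $Y_n$, we have $\beta_l\in T_n^0$ for $l\in E$, and $\beta_l\notin T_n$ for $l\notin E$. A tower and its translate by $\alpha$ differ only inside $J_n\cup(J_n+\theta_n)$. This set shrinks to $0$, which is not on the orbit of $\beta_l$. Hence, for each fixed $j\in\mathbb Z$ and large $n$, the point $\beta_l+j\alpha$ lies in the same towers as $\beta_l$.

There are only finitely many break points. So those of $f$ on $O_l$ all lie in $F(T_n^0)$ if $l\in E$, and all lie outside $F(T_n)$ if $l\notin E$. The same holds for $g$, $h(O_l)$ and $G$.

\smallskip
\textbf{Step 3: the distortion.} Put
\[
\mathrm{Dr}_n(f)=\frac{|J_n^-+\theta_n|_f}{|J_n^-|_f}\cdot\frac{|J_n^+|_f}{|J_n^++\theta_n|_f},
\]
and define $\mathrm{Dr}_n(g)$ in the same way. By Step 2, $f^{q_n}$ is $C^1$ on $F(J_n^\pm)$. The mean value theorem gives points $x^\pm\in F(J_n^\pm)$ with
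\[
\log\mathrm{Dr}_n(f)=\log\frac{Df^{q_n}(x^-)}{Df^{q_n}(x^+)}
=\sum_{k=0}^{q_n-1}\Big(\log Df(f^kx^-)-\log Df(f^kx^+)\Big).
\]
By (KO), the $k$-th term is the sum of $\log\sigma_f$ over the arc $[f^kx^-,f^kx^+]$, minus the integral of $D\log Df$ over that arc. These arcs are disjoint, lie in $F(T_n)$ and cover $F(T_n^0)$. Step 2 and \eqref{e:thin} therefore give
\begin{equation}\label{e:dr}
\Big|\log\mathrm{Dr}_n(f)-\sum_{l\in E}\log\pi_{O_l}(f)\Big|\le\omega_f(\lambda^N),
\qquad \omega_f(\delta):=\sup_{m(U)\le\delta}\int_U|D\log Df|\,dm .
\end{equation}
The same estimate holds for $g$, with $h(O_l)$ in place of $O_l$.

Apply Lemma \ref{l:geom}(ii) to the four intervals $J_n^\pm$ and $J_n^\pm+\theta_n$, noting that $|q_n\theta_n|\le1$. Since $Dh(x_0)>0$, we obtain $\mathrm{Dr}_n(g)/\mathrm{Dr}_n(f)\to1$. Subtracting the two estimates \eqref{e:dr} and letting $n\to\infty$ yields
\[
\Big|\sum_{l\in E}a_l\Big|\le\omega_f(\lambda^N)+\omega_g(\lambda^N).
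\]
The functions $D\log Df$ and $D\log Dg$ are integrable, so the right side tends to $0$ as $N\to\infty$.
\end{proof}

\section{\bf Moving the break points}

In this section $\alpha$ is any irrational number and $a=(a_1,\dots,a_r)$ is balanced. Let $\psi(x)$ be the fractional part of $x$, and write $\partial v=v(\cdot+\alpha)-v$. For $b\in(S^1)^r$ put
\[
\varphi_b(x)=\sum_{l=1}^ra_l\,\psi(x-b_l).
\]
By (Z1), this is a step function. If the $b_l$ are distinct, then $\varphi_b(b_l-0)-\varphi_b(b_l+0)=a_l$.

Let $\Gamma=\{k\alpha:k\ge0\}$, a dense subsemigroup of $S^1$. Call a pair $(b,u)$ \emph{elementary} if $b\in\Gamma^r$, the function $u$ is bounded and measurable, and $\partial u=\varphi_b$. The pair $(0,0)$ is elementary. For $E\subset\{1,\dots,r\}$, let $b+t\mathbf 1_E$ be obtained from $b$ by adding $t$ to the coordinates indexed by $E$.

\begin{lem}\label{l:move}
Let $(b,u)$ be elementary and let $E$ be a zero-sum set. Then there are elementary pairs $(b+t\mathbf 1_E,u_t)$, $t\in\Gamma$, such that $u_t\to u$ and $e^{u_t}\to e^u$ in $L^1(m)$ as $t\to0$.
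\end{lem}

\begin{proof}
For $k\ge0$ we have $\psi(\cdot-k\alpha)-\psi=\partial\big(-\sum_{j=1}^k\psi(\cdot-j\alpha)\big)$. Since $E$ is a zero-sum set, it follows that
\[
\sum_{l\in E}a_l\,\psi(\cdot-b_l)=\sum_{l\in E}a_l\big(\psi(\cdot-b_l)-\psi\big)=\partial v
\]
for a bounded measurable function $v$, which does not depend on $t$. Put
\[
u_t=u+v(\cdot-t)-v .
\]
Then $\partial u_t=\varphi_{b+t\mathbf 1_E}$. Translation is continuous in $L^1$, so $u_t\to u$ in $L^1$. The $u_t$ are uniformly bounded, so $e^{u_t}\to e^u$ in $L^1$ as well.
\end{proof}

\begin{prop}\label{p:cob}
There are points $b_1,\dots,b_r$ on pairwise distinct $R_\alpha$-orbits and a function $u\in L^1(m)$ such that $e^u\in L^1(m)$ and $\partial u=\varphi_b$ almost everywhere.
\end{prop}

\begin{proof}
The point $b$ has to avoid the countably many closed sets
\[
\{b\in(S^1)^r:\ b_i-b_j=k\alpha\},\qquad i\ne j,\quad k\in\mathbb Z .
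\]
List them as $Z_1,Z_2,\dots$. Start from $(b^0,u_0)=(0,0)$ and $B_0=(S^1)^r$. We construct elementary pairs $(b^n,u_n)$ and closed balls $B_n$ centred at $b^n$, of radius in $(0,2^{-n}]$, such that
\begin{equation}\label{e:ind}
B_n\subset B_{n-1}\setminus Z_n,\qquad
\|u_n-u_{n-1}\|_{L^1}+\|e^{u_n}-e^{u_{n-1}}\|_{L^1}\le2^{-n}.
\end{equation}

Let $i,j$ be the indices that define $Z_n$. By (Z2), some zero-sum set $E$ contains $i$ and not $j$. Then $b^{n-1}+t\mathbf 1_E$ belongs to $Z_n$ for only one $t\in S^1$. Choose $t\in\Gamma$ different from this value and close to $0$, and let $(b^n,u_n)$ be the pair given by Lemma \ref{l:move}. If $t$ is close enough to $0$, the inequality in \eqref{e:ind} holds and $b^n$ is interior to $B_{n-1}\setminus Z_n$. A small ball $B_n$ around $b^n$ completes the step.

The $b^n$ converge to a point $b\in\bigcap_nB_n$, which lies in no $Z_n$. By \eqref{e:ind}, the $u_n$ converge in $L^1$ and almost everywhere to a function $u$, and $e^u\in L^1$ by Fatou's lemma. Finally $\varphi_{b^n}\to\varphi_b$ in $L^1$, so the identity $\partial u_n=\varphi_{b^n}$ passes to the limit.
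\end{proof}

\section{\bf Proof of Main Theorem}

\noindent\emph{Proof of} (A). Suppose that $h$ is not singular, and use the notation of Section 4. We show that $a$ is balanced.

Take any subsequence given by Lemma \ref{l:limit}. Summing the identity of Proposition \ref{p:key} over the finitely many $y\in[0,L]\cap\bigcup_lY_l$ gives
\[
\sum_{l=1}^r a_l\,\#\big(Y_l\cap[0,L]\big)=0 .
\]
Dividing by $L$ and letting $L\to\infty$ proves (Z1).

Now let $i\ne j$ in $\{1,\dots,r\}$. The points $\beta_i$ and $\beta_j$ are on distinct orbits. By Lemma \ref{l:sep}, $d_n(\beta_i-\beta_j)$ is bounded away from $0$ on an infinite set of indices. Apply Lemma \ref{l:limit} within that set. By \eqref{e:dist}, $Y_i\cap Y_j=\emptyset$. Pick $y\in Y_i$. By Proposition \ref{p:key}, $\{l\le r:y\in Y_l\}$ is a zero-sum set, and it contains $i$ and not $j$. This proves (Z2). \qed

\medskip
\noindent\emph{Proof of} (B). Take $b$ and $u$ from Proposition \ref{p:cob}, and add a constant to $u$ so that $\int e^u\,dm=1$. Put
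\[
H(x)=\int_0^xe^{u(z)}\,dz,\qquad g=H\circ R_\alpha\circ H^{-1}.
\]
Since $0<e^u<\infty$ almost everywhere, $H$ defines a homeomorphism of $S^1$, and both $H$ and $H^{-1}$ are absolutely continuous. Let $(x,x')$ be an interval containing no $b_l$, and let $c$ be the value of $\varphi_b$ on it. Then
\[
g(H(x'))-g(H(x))=\int_x^{x'}e^{u(z+\alpha)}\,dz=e^{c}\int_x^{x'}e^{u(z)}\,dz=e^c\big(H(x')-H(x)\big).
\]
So $g$ is PL and $\log Dg\circ H=\varphi_b$ off the points $b_l$. Its break points are exactly the $H(b_l)$, they lie on pairwise distinct orbits, and $\sigma_g(H(b_l))=e^{a_l}$. \qed

\medskip
\noindent\emph{Proof of Corollary \ref{c:false}.} Apply (B) to $(t,-t,t,-t)$ with $t=\log2$ and with $t=\log3$. This gives $f=H_1R_\alpha H_1^{-1}$ and $g=H_2R_\alpha H_2^{-1}$ satisfying (i). Their invariant measures are the images of $m$ under $H_1$ and $H_2$, so they are equivalent to $m$. If $h\circ f=g\circ h$, then $H_2^{-1}hH_1$ commutes with $R_\alpha$ and is therefore a rotation. Hence $h$ is a composition of absolutely continuous homeomorphisms, and is absolutely continuous. \qed

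\medskip
\noindent\emph{Proof of Corollary \ref{c:cases}.} Here $r\ge1$. Suppose that $h$ is not singular, so that $a$ is balanced. Then $r\ge2$ by (Z1), and (Z2) gives a nonempty proper zero-sum set. This excludes (i). That set and its complement are zero-sum sets, so each has at least two elements. This excludes (ii).

If $r=4$, renumber so that the two sets are $\{1,2\}$ and $\{3,4\}$. A zero-sum set containing $1$ and not $2$ also has two elements, and we may assume that it is $\{1,4\}$. Then $a=(a_1,-a_1,a_1,-a_1)$, which excludes (iii). \qed

\medskip
\noindent\emph{Proof of Corollary \ref{c:two}.} Let $v_1,v_2$ and $w_1,w_2$ be the logarithms of the jumps of $f$ and $g$, with $v_1\notin\{w_1,w_2\}$. The maps are not break-equivalent, and $r\le4$. If $r=4$, then $a=(-v_1,-v_2,w_1,w_2)$. At most one of these entries equals $v_1$, so $a$ is not a permutation of any $(t,-t,t,-t)$. Apply Corollary \ref{c:cases}. \qed

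\medskip
\noindent\emph{Proof of Corollary \ref{c:ae}.} For $r=1$ take $\mathcal N=\emptyset$. For $r\ge2$, let $\mathcal N$ be the set of $(\beta_1,\dots,\beta_r)$ for which
\[
\delta_n:=\min_{2\le j\le r}d_n(\beta_1-\beta_j)\longrightarrow0 .
\]
For every $\varepsilon>0$ we have $m\{d_n<\varepsilon\}\le4\varepsilon$, so $\{\delta_n<\varepsilon\}$ has measure at most $4r\varepsilon$. By Fatou's lemma the same bound holds for $\mathcal N$. Hence $\mathcal N$ is null.

Suppose that $(\beta_1,\dots,\beta_r)\notin\mathcal N$ and that $h$ is not singular. Normalizing $F$ as in Section 4 does not change the differences $\beta_1-\beta_j$. Apply Lemma \ref{l:limit} within a set of indices on which $\delta_n$ is bounded away from $0$. By \eqref{e:dist}, $Y_1$ is disjoint from $Y_2,\dots,Y_r$. Proposition \ref{p:key} at a point of $Y_1$ gives $a_1=0$, a contradiction. \qed

\end{document}
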